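# Square summable gaps and the Titchmarsh–Weyl $m$-function of a bounded potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which closed sets $E$ are essential spectra of operators $H=-\partial_x^2+q(x)$ on $L_2(0,\infty)$ with bounded $q$. Equivalently, we ask what the domain of meromorphy of the Titchmarsh–Weyl $m$-function can be. For sets with a bounded number of gaps per unit interval we give the complete answer: $E$ occurs if and only if its gap lengths are square summable. The positions of the gaps are otherwise arbitrary.

## 1. Introduction

Let
$$H=-\partial_x^2+q(x)\tag{1.1}$$
act in $L_2(\mathbb R_+)$ with the Dirichlet condition at $0$. The potential is real and belongs to $L^\infty$ or to one of the larger classes
$$\ell^\infty(L^p)=\Big\{q:\ \sup_x\int_x^{x+1}|q|^p<\infty\Big\},\qquad p=1,2 .$$
For nonreal $z$, the square integrable solutions of $-u''+qu=zu$ are the multiples of one solution $u_+$. The Titchmarsh–Weyl function
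$$m(z)=u_+'(0,z)/u_+(0,z)$$
extends from $\mathbb C\setminus\mathbb R$ to a meromorphic function on $\mathbb C\setminus E$, where $E=\sigma_{\rm ess}(H)$, and to no larger domain. The bounded components $G_j$ of $\mathbb R\setminus E$ are called *gaps*.

Avdonin, Mikhaylov and Rybkin [2] proved that for $q\in\ell^\infty(L^1)$ and large $\operatorname{Re}k$, the function $m(-k^2)+k$ is the absolutely convergent Laplace transform of the response function of the associated wave equation. This describes $m$ away from the spectrum with no decay assumption. Much less is understood about the real axis, and the first question there is which sets $E$ occur. The Gelfand–Levitan procedure does not settle it, since it gives no control of $q$ at infinity.

Two classical theories produce potentials with a prescribed spectrum. The first is periodic. Marchenko and Ostrovskii [15] described the spectra of periodic, locally square integrable potentials. Their gap lengths are exactly the square summable sequences (see also [11]). However, the lengths and the period dictate the positions of the gaps, and the potential need not be bounded.

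The second theory, due to Levitan [14], Craig [5], Sodin and Yuditskii [17] and others, constructs reflectionless potentials. They are bounded by virtue of the trace formula
$$q(x)=\min E+\sum_j\big(\inf G_j+\sup G_j-2\mu_j(x)\big),\qquad \mu_j(x)\in\overline{G_j},$$
and this argument requires
$$\sum_j|G_j|<\infty. \tag{1.2}$$
In the opposite direction, spectra of bounded potentials can have zero measure [6], but Eichinger and Lukić [9] showed that they are always thick in the sense of potential theory.

In this paper we replace (1.2) by a condition that is both necessary and sufficient. Let $E$ be closed, bounded below and unbounded above, and assume that for some $N$
$$\text{every closed interval of length one meets at most $N$ gaps.}\tag{1.3}$$
We prove (Theorem 4) that *$E$ is the essential spectrum of (1.1) for some $q\in L^\infty$ if and only if*
$$\sum_j|G_j|^2<\infty. \tag{1.4}$$
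In particular, among the sets satisfying (1.3), bounded potentials have exactly the same essential spectra as potentials in $\ell^\infty(L^2)$. We know of no earlier criterion of this kind for bounded potentials.

The difficulty is visible in the Born approximation. A term $c\cos(2\sqrt\lambda\,x)$ opens a gap of length about $c$ at $\lambda$. For lacunary frequencies, a sum of such terms is bounded only if the amplitudes are summable. To pass from (1.2) to (1.4), one must therefore add further frequencies that keep the sum bounded. For Fourier series this is the theorem of de Leeuw, Katznelson and Kahane [8], for which see also Nazarov [16]. Here the problem is nonlinear and the frequencies are incommensurate. Moreover, the added frequencies may act on a given gap much more strongly than the term meant to open it.

We treat the potential as a control and choose it one frequency band at a time. Several ingredients are borrowed:

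- The Schur recursion is classical, and Fournier [10] used related recursions to interpolate Fourier coefficients.
- Qualitative results on opening gaps by small perturbations are in [3].
- Section 5 uses double commutation [12] and its version for a complex conjugate pair of energies [1].
- The necessity of (1.4) comes from the Faddeev–Zakharov trace formula [18], used as in Deift and Killip [7], and from the Combes–Thomas estimate [4].

In Section 2 we open one gap in an arbitrary small background by a perturbation proportional to the gap (Theorem 1). Section 3 sets up a recursion that keeps the potential bounded and sends all unwanted frequencies upward. Section 4 combines the two (Theorem 2). In Section 5 we show that the spectrum of a bounded potential can be enlarged at will (Theorem 3). Section 6 contains the characterization and remarks on what remains open.

## 2. Opening one gap

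In Sections 2–5, $H_q$ denotes $-\partial_x^2+q$ on the whole line. All potentials are real. We put
$$\|w\|_\sharp=\|w\|_\infty+\sup_x\Big|\int_0^xw\Big| .$$

**Theorem 1.** *There are absolute constants $\varepsilon_1>0$ and $C_1\ge1$ with the following property. If $\lambda\ge1$, $\|q\|_\infty\le\varepsilon_1$ and $0<c\le\varepsilon_1$, then there is a potential $w$ with*
$$\|w\|_\sharp\le C_1c,\qquad \operatorname{dist}(\lambda,\sigma(H_{q+w}))\ge c .$$

Note that $c$ may be arbitrarily small compared with $\|q\|_\infty$.

*Proof.* By scaling we may take $\lambda=1$. Let $\delta$ be a small absolute constant, fixed below, and let $0<\kappa\le\delta$. Call the intervals $[\pi m,\pi(m+1)]$ *cells*. Call $w$ *admissible* if on each cell it is one of the five functions $0$, $\pm\kappa\cos2x$, $\pm\kappa\sin 2x$. Then $\|w\|_\sharp\le2\kappa$, so it suffices to find an admissible $w$ with $\operatorname{dist}(1,\sigma(H_{q+w}))\ge\kappa/C$.

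On two adjacent cells, any complex solution of $-z''+qz=z$ has the form
$$z=Ae^{ix}+Be^{-ix}+O\big(\varepsilon_1(|A|+|B|)\big).$$
For small $\varepsilon_1$, the integrals of $|z|^2$ over adjacent cells therefore differ by a factor of at most $2$. Also, on each cell one of $|\int z^2\cos2x|$ and $|\int z^2\sin2x|$ is at least $\frac15\int|z|^2$. Choosing signs cell by cell, we find on any finite union $I$ of cells an admissible $w$ with
$$\Big|\int_Iwz^2\Big|\ge\frac\kappa{10}\int_I|z|^2. \tag{2.1}$$

*Blocks.* Let $\Phi=(u_1,u_2)^t$ be a pair of real solutions with Wronskian $1$, and put $g(I)=(\det\int_I\Phi\Phi^t)^{1/2}$. This quantity does not depend on $\Phi$, is superadditive, and lies between $1$ and $2$ on a cell. It grows by a factor of at most $3$ when an adjacent cell is added to an interval made of cells.

Starting from any cell, we can thus form consecutive *blocks* $I_1,I_2,\dots$ of cells with
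$$\delta/\kappa\le g(I_i)\le3\delta/\kappa .$$
On each block we use its own basis $\Phi$, with Wronskian $1$ and $\int_{I_i}\Phi\Phi^t=g(I_i)\mathbf 1$.

Write a solution of $-y''+(q+w)y=y$ as $y=\Phi^tY$, $y'=\Phi'^{\,t}Y$. Then
$$Y'=wJ\Phi\Phi^tY,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Since $\int_{I_i}|w||\Phi|^2\le6\delta$, the length of $Y$ changes by a factor of at most $2$ within a block. The transfer matrix for $Y$ across the block is
$$T=\mathbf 1+JS+O(\delta^2)\in SL_2(\mathbb R),\qquad S=\int_{I_i}w\Phi\Phi^t=O(\delta).$$

We claim that there is an absolute $\eta>0$ such that, for every matrix $V\ge0$, some admissible $w$ on the block satisfies
$$\det\tfrac12(V+TVT^t)\ge\det V+\eta(\operatorname{tr}V)^2. \tag{2.2}$$
After rotating $\Phi$ and rescaling $V$, we have $V=\operatorname{diag}(v_1,v_2)$ with $v_1+v_2=1$. Since $\det TVT^t=\det V$, the left side of (2.2) equals $\det V-\frac14\det(TVT^t-V)$. With $z=\sqrt{v_1}\,u_1+i\sqrt{v_2}\,u_2$,
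$$-\det(TVT^t-V)=(v_1S_{11}-v_2S_{22})^2+4v_1v_2S_{12}^2+O(\delta^3)=\Big|\int_{I_i} wz^2\Big|^2+O(\delta^3).$$
By (2.1), this can be made at least $\delta^2/100-C\delta^3$. Fixing $\delta$ small proves (2.2).

*An extremal choice.* Let $[a,b]=I_1\cup\dots\cup I_n$. Let $y$ and $s$ solve the perturbed equation with $y(a)=s(b)=0$ and $y'(a)=s'(b)=1$. Among the finitely many admissible $w$ on $[a,b]$, choose one that maximizes the modulus of their Wronskian $W$.

Let $Y_i$ be the coefficient vector of $y$ at the left end of $I_i$, and let $Z_j$ be that of $s$ at the right end of $I_j$. We claim that
$$W^2\ge\tfrac\eta4(1+4\eta)^{(j-i)/2}|Y_i|^2|Z_j|^2,\qquad i\le j. \tag{2.3}$$
To see this, change $w$ at random on $I_i,\dots,I_j$, which does not affect $Y_i$ or $Z_j$. Let $V_l$ and $V_l'$ be the expectations of $YY^t$ at the left and right ends of $I_l$. On $I_l$, independently of the previous choices, take with equal probabilities $w=0$ or the function that (2.2) provides for $V_l$. Then $V_i=Y_iY_i^t$ and
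$$\det V_l'\ge\det V_l+\eta(\operatorname{tr}V_l)^2\ge(1+4\eta)\det V_l .$$
Changes of basis between blocks are unimodular, so $\det V_{l+1}=\det V_l'$. Hence
$$\det V_j'\ge\eta(1+4\eta)^{j-i}|Y_i|^4 .$$
Moreover, $\operatorname{tr}V_j'\le4\operatorname{tr}V_j\le4(\det V_j'/\eta)^{1/2}$. The smaller eigenvalue of $V_j'$ is therefore at least $\frac14(\eta\det V_j')^{1/2}$. The expected square of the Wronskian is $\langle V_j'JZ_j,JZ_j\rangle$, and it cannot exceed the maximum $W^2$. This gives (2.3).

The Dirichlet Green function on $[a,b]$ is $\pm y(x)s(x')/W$ for $x\le x'$. We have
$$\|y\|^2_{L_2(I_i)}\le C|Y_i|^2/\kappa,\qquad \|s\|^2_{L_2(I_j)}\le C|Z_j|^2/\kappa .$$
By (2.3), the part of the Green function on $I_i\times I_j$ has operator norm at most $C\kappa^{-1}(1+4\eta)^{-|i-j|/4}$. Summing gives
$$\|(H_{q+w}-1)\psi\|\ge\frac\kappa C\|\psi\|,\qquad\psi\in C_0^\infty(a,b).$$
Let $a\to-\infty$ and $b\to\infty$, and pass to a subsequence along which $w$ stabilizes on every cell. The inequality then holds on $C_0^\infty(\mathbb R)$, which is a core. ∎

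**Corollary 1.** *For every $N$ there is a constant $C'$ with the following property. If $\lambda_1,\dots,\lambda_N\ge1$, $c>0$ and $\|q\|_\infty+C'c\le\varepsilon_1$, then some $w$ with $\|w\|_\sharp\le C'c$ satisfies $\operatorname{dist}(\lambda_i,\sigma(H_{q+w}))\ge c$ for all $i$.*

*Proof.* Apply Theorem 1 successively, using $c_i=2c(4C_1)^{N-i}$ at the point $\lambda_i$. The perturbations made after the $i$th have total sup norm at most $c_i/3$. ∎

## 3. The Schur recursion

In this section and the next we fix points $\lambda_j\ge1$, at most $N$ of which lie in any closed unit interval. Constants $C$ depend only on $N$.

Put two consecutive points in the same *cluster* if their distance is at most $1/N$. Each cluster has at most $N$ points. Let $\alp_n\le\beta_n$ denote the extreme points of the $n$th cluster, written $\alpha_n,\beta_n$ below. Set
$$d=\frac1{8N},\qquad k_n=\sqrt{\alpha_n},\qquad p_n=2\sqrt{\alpha_n-2d},\qquad p_n'=2\sqrt{\beta_n+2d}.$$
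Then
$$\beta_n-\alpha_n<1,\qquad\alpha_{n+1}-\beta_n>8d,\qquad\alpha_n\ge n/N,\qquad p_{n+1}-p_n'\ge2d/k_n .$$
Choose kernels $K_n$ whose Fourier multipliers are smooth, supported in $[p_n,p_n']$, and equal to $1$ on $[2\sqrt{\alpha_n-d},2\sqrt{\beta_n+d}]$. This can be done with
$$\int|K_n(x)|(1+|x|/k_n)\,dx\le C_2,\qquad C_2=C_2(N).$$

We write $\operatorname{sp}f$ for the Fourier support of a bounded function. Thus $\operatorname{sp}f\subset[p,\infty)$ means that $e^{-ipx}f\in H^\infty(\mathbb C_+)$. We also use the local norms
$$\|v\|_{(y)}^2=\sup_x\frac1y\int_x^{x+y}|v|^2 .$$

Let $\gamma_n$ be functions with
$$\operatorname{sp}\gamma_n\subset[p_n,p_n'],\qquad\|\gamma_n\|_\infty\le t_n,\qquad\tau^2:=\sum_nt_n^2\le\tau_0^2, \tag{3.1}$$
where $\tau_0=\tau_0(N)$ is sufficiently small. Let $h_n$ be the outer function with $|h_n|^2=1+|\gamma_n|^2$ and $h_n(i)>0$. The identity $h_n=(1+|\gamma_n|^2)/\overline{h_n}$ shows that $\operatorname{sp}h_n\subset[0,p_n'-p_n]$.

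Starting from $A_0=1$ and $B_0=0$, define
$$A_n=h_nA_{n-1}+\gamma_n\overline{B_{n-1}},\qquad B_n=h_nB_{n-1}+\gamma_n\overline{A_{n-1}},\qquad a_n=B_n/A_n. \tag{3.2}$$

**Lemma 1.** *We have $|a_n|<1$ and $A_n^{\pm1}\in H^\infty$. Moreover,*
$$a_n-a_{n-1}=\frac{\gamma_n}{h_nA_{n-1}^2(1+u_n)},\qquad\|u_n\|_\infty\le t_n,\qquad\operatorname{sp}(a_n-a_{n-1})\subset[p_n,\infty). \tag{3.3}$$
*If $y\ge k_m/2$ and $n<m$, then*
$$0\le\log|A_m(x+iy)|\le C\sum_{j\le m}t_j^2,\qquad\|a_m-a_n\|_{(y)}^2\le C\sum_{n<j\le m}t_j^2. \tag{3.4}$$

*Proof.* Direct computation gives $|A_n|^2-|B_n|^2=1$ and $B_nA_{n-1}-B_{n-1}A_n=\gamma_n$. Suppose inductively that $A_{n-1}^{\pm1}\in H^\infty$ and $\operatorname{sp}B_{n-1}\subset(-\infty,p_{n-1}']$. Then
$$u_n=\frac{\gamma_n\overline{B_{n-1}}}{h_nA_{n-1}}\in H^\infty,\qquad\|u_n\|_\infty\le t_n,\qquad A_n=h_nA_{n-1}(1+u_n).$$
So $A_n^{\pm1}\in H^\infty$, and (3.2) gives $\operatorname{sp}B_n\subset(-\infty,p_n']$. This proves (3.3).

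The functions $f_j=e^{ip_j'x}\overline{B_j}/A_j$ belong to $H^\infty$, with $f_0=0$. They satisfy
$$f_j=\frac{e^{i(p_j-p_{j-1}')x}\,\omega_jf_{j-1}+e^{ip_j'x}\overline{\gamma_j}/h_j}{1+u_j},\qquad\omega_j=e^{i(p_j'-p_j)x}\,\overline{h_j}/h_j .$$
Here $\omega_j$ and $e^{ip_j'x}\overline{\gamma_j}/h_j$ lie in $H^\infty$, with norms at most $1$ and $t_j$ respectively. Put $\phi_j=\sup_x|f_j(x+iy)|$. For $j\le m$,
$$\phi_j\le\frac{e^{-d}\phi_{j-1}+t_j}{1-t_j}\le e^{-d/2}\phi_{j-1}+2t_j .$$
Therefore $\sum_{j\le m}\phi_j^2\le C\sum_{j\le m}t_j^2$. Since $|u_j(x+iy)|\le t_j\phi_{j-1}$,
$$\log|A_m(x+iy)|\le\sum_{j\le m}\big(\tfrac12t_j^2+t_j\phi_{j-1}\big)\le C\sum_{j\le m}t_j^2 .$$
The lower bound holds because $\log|A_m|$ is the Poisson integral of nonnegative boundary values.

Now let $\tilde A,\tilde B$ be produced by the same recursion from $\gamma_{n+1},\dots,\gamma_m$ alone. Then
$$A_m=\tilde AA_n+\tilde B\,\overline{B_n},\qquad a_m-a_n=\frac{\tilde B}{A_nA_m}.$$
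On the real line, $|A_nA_m|\ge|\tilde A|\,|A_n|(|A_n|-|B_n|)\ge|\tilde A|/2$. Hence
$$|a_m-a_n|^2\le4|\tilde B/\tilde A|^2\le8\log|\tilde A| .$$
The mean of $\log|\tilde A|$ over $[x,x+y]$ is at most $2\pi\log|\tilde A(x+iy)|$. The first estimate in (3.4), applied to $\tilde A$, now gives the second. ∎

The next lemma shows that each step can reproduce a prescribed function in its own band.

**Lemma 2.** *Let $\gamma_1,\dots,\gamma_{n-1}$ be given and let $M>0$. If $4C_2\|w\|_\infty\le Mt_n$, then $\gamma_n$ can be chosen, subject to (3.1), so that*
$$\|M(a_n-a_{n-1})-2K_n*w\|_{(k_n)}\le C\tau\|w\|_\infty .$$

*Proof.* Put $y=k_n$. The functions $\gamma$ with $\operatorname{sp}\gamma\subset[p_n,p_n']$ and $\|\gamma\|_\infty\le t_n$ form a convex set, which is compact for locally uniform convergence. For such $\gamma$, let $h$ be the associated outer function and put
$$F=\frac1{hA_{n-1}^2},\qquad\Theta_\gamma(x)=\frac1{F(x+iy)} .$$
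Then $|F|\le1$ in $\mathbb C_+$. By (3.4), $1\le|\Theta_\gamma|\le1+C\tau^2\le2$.

The map
$$\gamma\mapsto\tfrac2M K_n*(w\Theta_\gamma)$$
sends the set into itself. It is continuous, by dominated convergence in the integral representation of $h$. Let $\gamma_n$ be a fixed point given by the Schauder–Tychonoff theorem, and write $\Theta=\Theta_{\gamma_n}$.

The Schwarz–Pick lemma gives $|F'(x+iy)|\le C\tau^2/y$, so $|\Theta'|\le C\tau^2/y$. Consequently,
$$\|M\gamma_n/\Theta-2K_n*w\|_\infty\le C\tau^2\|w\|_\infty .$$
The Poisson average at $x+iy$ of $|F-F(x+iy)|^2$ is at most $1-|F(x+iy)|^2\le C\tau^2$. Together with the bound on $F'$, this gives $\|F-1/\Theta\|_{(y)}\le C\tau$. Finally, $M\|\gamma_n\|_\infty\le4C_2\|w\|_\infty$, and the lemma follows from (3.3). ∎

## 4. Opening infinitely many gaps

Fix a point $\lambda$ of the $n$th cluster and a number $M$ with $0<M<d^2$. Write $k=k_n$ and $H_0=-\partial_x^2$. Define
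$$\|\psi\|_*=\|\psi\|+M^{-1}\|(H_0-\lambda)\psi\|,\qquad[v]=\sup_{\psi,\varphi}\frac{|\langle v\psi,\varphi\rangle|}{\|\psi\|_*\|\varphi\|_*} .$$
This seminorm measures the effect of $v$ on a gap at $\lambda$.

**Lemma 3.** *Let $\|q\|_\infty,\|\tilde q\|_\infty\le2M$ and $0<c\le M$. If $\operatorname{dist}(\lambda,\sigma(H_q))\ge2c$ and $[\tilde q-q]<c/20$, then $\operatorname{dist}(\lambda,\sigma(H_{\tilde q}))\ge c$.*

*Proof.* Suppose that $\mu\in\sigma(H_{\tilde q})$ and $|\mu-\lambda|<c$. Take a unit vector $\psi$ with $\|(H_{\tilde q}-\mu)\psi\|\le\epsilon$, and put $\varphi=(H_q-\mu)^{-1}\psi$. Then
$$\|\varphi\|\le1/c,\qquad\|\varphi\|_*\le5/c,\qquad\|\psi\|_*\le4+\epsilon/M .$$
We also have
$$1=\langle(H_{\tilde q}-\mu)\psi,\varphi\rangle-\langle(\tilde q-q)\psi,\varphi\rangle .$$
Letting $\epsilon\to0$ gives $[\tilde q-q]\ge c/20$, a contradiction. ∎

**Lemma 4.** *Let $v$ and $w$ be real and bounded.*

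(a) $[v]\le C\|v\|_{(k)}$.

(b) *If $\Delta>0$ and $\operatorname{sp}v\subset\{|\xi|\ge2\sqrt{\lambda+\Delta}\}$, then $[v]\le CM\Delta^{-1}\|v\|_{(k)}$.*

(c) $[w-2\operatorname{Re}(K_n*w)]\le C\sqrt M\,\|w\|_\sharp$.

*Proof.* The kernel of $(H_0-\lambda-i)^{-1}$ is bounded by $(2k)^{-1}e^{-|x-t|/4k}$. With $f=(H_0-\lambda-i)\psi$, the Cauchy–Schwarz inequality gives
$$|\psi(x)|^2\le\frac2k\int e^{-|x-t|/4k}|f(t)|^2dt .$$
Since $\|f\|\le\|\psi\|_*$, we obtain
$$\|v\psi\|\le C\|v\|_{(k)}\|\psi\|_*. \tag{4.1}$$
This implies (a).

For (b), let $P$ be the Fourier projection onto $\{\xi^2<\lambda+\Delta\}$. Then $PvP=0$ and $\|(1-P)\psi\|\le M\Delta^{-1}\|\psi\|_*$. Apply (4.1) to both terms of
$$\langle v\psi,\varphi\rangle=\langle v\psi,(1-P)\varphi\rangle+\langle(1-P)\psi,vP\varphi\rangle .$$

For (c), put $u=w-2\operatorname{Re}(K_n*w)$, and now let $P$ project onto $\{|\xi^2-\lambda|<\sqrt M\}$. Replacing $\psi,\varphi$ by $P\psi,P\varphi$ changes $\langle u\psi,\varphi\rangle$ by at most $2\sqrt M\|u\|_\infty\|\psi\|_*\|\varphi\|_*$.

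The Fourier transform of $P\psi\,\overline{P\varphi}\in L^1$ is supported in $[-2\sqrt M,2\sqrt M]$ and in two further intervals. On those two intervals, the multiplier taking $w$ to $u$ vanishes. Hence
$$\langle uP\psi,P\varphi\rangle=\langle(L*w)P\psi,P\varphi\rangle,$$
where $L$ has a smooth multiplier equal to $1$ on $[-2\sqrt M,2\sqrt M]$ and supported in twice that interval. Integrating by parts,
$$\|L*w\|_\infty\le\|L'\|_1\|w\|_\sharp\le C\sqrt M\|w\|_\sharp .\qquad∎$$

We can now carry out the main construction.

**Theorem 2.** *For every $N$ there are $R_0>0$ and $D$ with the following property. Let $\lambda_j\ge1$, with at most $N$ of these points in any closed unit interval. Let $r_j\ge0$ satisfy $R:=(\sum r_j^2)^{1/2}\le R_0$. Then there is a potential $q$ on $\mathbb R$ with*
$$\|q\|_\infty\le DR,\qquad\operatorname{dist}(\lambda_j,\sigma(H_q))\ge r_j\quad\text{for all }j .$$

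*Proof.* We may assume $R>0$. Let $r_n^*$ be the largest $r_j$ in the $n$th cluster, and put
$$c_n^2=R^2n^{-3/2}+\sum_i(r_i^*)^2(1+|n-i|)^{-3/2}.$$
Then
$$c_n\ge\max(r_n^*,R/n),\qquad\sum_nc_n^2\le CR^2,\qquad\sum_{n<j\le n+l}c_j^2\le Cl^{3/2}c_n^2. \tag{4.2}$$
The last bound follows from
$$\sum_{n<j\le n+l}(1+|j-i|)^{-3/2}\le Cl^{3/2}(1+|n-i|)^{-3/2},$$
which is checked separately for $|n-i|\le2l$ and $|n-i|>2l$.

Put $M=DR$. We choose $D$ large first and $R_0$ small afterwards, so that in particular $M<d^2$. The constants $C$ below depend on neither choice. We construct $\gamma_n$ inductively and set
$$q_n=M\operatorname{Re}a_n .$$
By Lemma 1, $\|q_n\|_\infty\le M$ whatever $\gamma_n$ are chosen.

*The $n$th step opens the $n$th cluster.* Corollary 1 provides $w_n$ with $\|w_n\|_\sharp\le C_3c_n$ such that $\sigma(H_{q_{n-1}+w_n})$ lies at distance at least $4c_n$ from the cluster. Here $C_3=4C'$. The corollary applies because $C_3c_n\le M$ for large $D$ and $2M\le\varepsilon_1$ for small $R_0$.

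Put $t_n=4C_2C_3c_n/M$. Then $\tau\le C/D$, so (3.1) holds for large $D$. Choose $\gamma_n$ by Lemma 2. For every $\lambda$ in the cluster, Lemma 4(a),(c) gives
$$[q_n-q_{n-1}-w_n]\le C(D^{-1}+\sqrt M)\,c_n .$$
With our choices, the right side is less than $c_n/10$. By Lemma 3,
$$\operatorname{dist}(\lambda,\sigma(H_{q_n}))\ge2c_n. \tag{4.3}$$

*Later steps do not close it.* Let $m>n$. Let $m'$ be the largest index not exceeding $m$ with $k_{m'}\le2k_n$. Put
$$n_s=\min(n+2^s-1,m'),\qquad v_s=q_{n_{s+1}}-q_{n_s},\qquad s\ge0 .$$
By (3.3), $\operatorname{sp}v_s\subset\{|\xi|\ge2\sqrt{\lambda+2^sd}\}$. By (3.4) and (4.2), $\|v_s\|_{(k_n)}\le C2^{3s/4}c_n$. Lemma 4(b) therefore gives
$$[q_{m'}-q_n]\le\sum_{s\ge0}CM2^{-s/4}c_n\le CMc_n .$$
The remainder $q_m-q_{m'}$ is bounded by $2M$. If it is nonzero, then $\alpha_{m'+1}>4\alpha_n$, so Lemma 4(b) applies with $\Delta=\alpha_n\ge n/N$. Thus
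$$[q_m-q_{m'}]\le CM^2/n\le CDMc_n .$$
For small $R_0$, we conclude that $[q_m-q_n]\le c_n/40$ for all $m>n$.

Let $q$ be a weak-$*$ limit point of the $q_m$, or the last of them if there are finitely many clusters. The bound $[q-q_n]\le c_n/40$ persists, because $\psi\overline\varphi\in L^1$. By (4.3) and Lemma 3, $\operatorname{dist}(\lambda,\sigma(H_q))\ge c_n\ge r_n^*$. ∎

## 5. Filling in the spectrum

The construction above may open gaps that were not asked for. In this section we remove them. Condition (1.3) plays no role here.

We use two standard facts about bounded potentials. First, a real $\nu$ lies outside $\sigma(H_q)$ if and only if $-f''+qf=\nu f$ has independent solutions $f_\pm$ such that, for some $C,c>0$,
$$|(f_-,f_-')(x)|\;|(f_+,f_+')(x')|\le Ce^{-c(x'-x)},\qquad x\le x'. \tag{5.1}$$
This is the exponential dichotomy criterion [13].

Second, call $\psi\ne0$ an *$\epsilon$-quasimode* of $H_q$ at $\nu$ if $\|(H_q-\nu)\psi\|\le\epsilon\|\psi\|$. Suppose that $q_n\to q$ weak-$*$ and $\nu\in\sigma(H_q)$. Then, for large $n$, the operators $H_{q_n}$ have $\epsilon$-quasimodes at $\nu$ supported in a fixed interval.

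To see this, take an $\epsilon/2$-quasimode $\psi\in C_0^\infty$ of $H_q$. Solve $(H_{q_n}-\nu)\psi_n=(H_q-\nu)\psi$ with $\psi_n=0$ far to the left. Then $\psi_n\to\psi$ locally in $C^1$, and it remains to multiply by a fixed cutoff.

Let $\|q\|_\infty\le M$ and $\mu\notin\sigma(H_q)$. Let $\psi$ be a nonzero solution of $-\psi''+q\psi=\mu\psi$ that is square integrable at $-\infty$, chosen real if $\mu$ is real. Put
$$\Omega(x)=\int_{-\infty}^x|\psi|^2,\qquad\rho_\mu=\frac{\Omega'}\Omega,\qquad\rho_{\mu,s}=\frac{\Omega'}{s+\Omega}\quad(\mu\text{ real},\ s>0).$$
We have $\Omega(+\infty)=\infty$. Local estimates for solutions give $|\psi|^2+|\psi'|^2\le C_\mu\Omega$.

**Lemma 5.** *Let $\lambda\ge\lambda_*$ be real and not in $\sigma(H_q)$. Let $\rho$ be one of the functions $\rho_{\lambda+iy}$ ($y\ge0$) or $\rho_{\lambda,s}$ ($s>0$). Then:*

(a) *$\|\rho'\|_\infty\le C$, where $C$ depends only on $M$ and $\lambda_*$;*

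(b) *the map $y\mapsto\rho_{\lambda+iy}$ is continuous from $[0,\infty)$ to $L^\infty$, and the oscillation of $\rho_{\lambda+iy}$ on $\mathbb R$ tends to zero as $y\to\infty$;*

(c) *$\sigma(H_{q-2\rho'})\subset\sigma(H_q)\cup\{\lambda\}$.*

*Proof.* Put $\mu=\lambda+iy$ and $y_0=100(M+1)+|\lambda_*|$.

Let $y\le y_0$. For (a) it suffices to show that $|\psi|^2+|\psi\psi'|\le C\Omega$. For bounded $\lambda$, this is the local estimate above. For large $\lambda=k^2$, the function $e=|\psi|^2+k^{-2}|\psi'|^2$ satisfies $|e'|\le Ce/k$. Moreover, the mean of $|\psi|^2$ over an interval of length $\pi/k$ is comparable to $e$ there. Integrating over $[x-k,x]$ gives $ke(x)\le C\Omega(x)$, as required.

Let $y\ge y_0$, and put $\zeta=\sqrt{-\mu}$ with $\varkappa=\operatorname{Re}\zeta>0$. Then
$$\operatorname{Im}\zeta=-y/2\varkappa,\qquad|\zeta|\le3|\operatorname{Im}\zeta| .$$
By the contraction principle, the equation
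$$f(x)=\int_{-\infty}^xe^{-2\zeta(x-t)}\frac{q(t)}{2\zeta}(1-f(t))^2dt$$
has a solution with $\|f\|_\infty\le2M/y$. The function
$$\mathfrak m=\zeta\,\frac{1+f}{1-f}=\zeta+O(|\zeta|/y)$$
solves $\mathfrak m'+\mathfrak m^2=q-\mu$ and has negative imaginary part. For $\psi=\exp\int\mathfrak m$ we have $(|\psi|^2\operatorname{Im}\mathfrak m)'=-y|\psi|^2$. This $\psi$ is therefore square integrable at $-\infty$, and
$$\rho_\mu=\frac y{|\operatorname{Im}\mathfrak m|}=2\varkappa+O(\varkappa/y),\qquad\rho_\mu'=\rho_\mu(2\operatorname{Re}\mathfrak m-\rho_\mu)=O(\varkappa|\zeta|/y)=O(1).$$
This proves (a) and the second assertion of (b).

For continuity, fix $x$ and normalize $\psi$ by $\Omega(x)=1$. On $(-\infty,x]$, the function
$$\psi+(\mu'-\mu)(H_q-\mu')^{-1}(\mathbf 1_{(-\infty,x)}\psi)$$
is a square integrable solution at the energy $\mu'$. For $\mu'$ near $\mu$, its second term is $O(|\mu'-\mu|)$ in $L_2$ and in $L^\infty$, uniformly in $x$. This completes (b).

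For (c), put $\chi=\overline\psi/(s+\Omega)$, with $s=0$ in the case of $\rho_\mu$, and put $Q=q-2\rho'$. We have
$$\chi\psi=\rho,\qquad\psi'\overline\psi-\psi\overline{\psi'}=(\overline\mu-\mu)\Omega .$$
Differentiating twice gives $-\chi''+Q\chi=\mu\chi$.

Let $\nu\ne\lambda$ be real and let $-f''+qf=\nu f$. Put
$$P=\frac{\psi'f-\psi f'}{\nu-\mu},\qquad\tilde f=f-\chi P .$$
Then $P'=\psi f$, and it follows that $-\tilde f''+Q\tilde f=\nu\tilde f$. The pair $(\tilde f,\tilde f')$ is obtained from $(f,f')$ by a bounded matrix function.

The map $f\mapsto\tilde f$ is injective. Indeed, $\tilde f=0$ gives $P'=\rho P$, so $f$ is a multiple of $\overline\psi$. Since $\nu\ne\overline\mu$, this forces $f=0$. Thus (5.1) passes from $q$ to $Q$. ∎

**Theorem 3.** *Let $E$ be closed and bounded below. Suppose that $\sigma(H_q)\subset E$ for some $q\in L^\infty(\mathbb R)$. Then $E$ is the essential spectrum of (1.1) for some bounded potential on $\mathbb R_+$.*

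*Proof.* The potentials bounded by $M=\|q\|_\infty$ whose spectrum lies in $E$ form a translation invariant set. By the second fact above, it is weak-$*$ compact. By Birkhoff's recurrence theorem, we may assume that $q(\cdot+x_n)\to q$ weak-$*$ for some $x_n\to+\infty$. Then $H_q$ has compactly supported $\epsilon$-quasimodes arbitrarily far to the right, at every point of its spectrum and for every $\epsilon>0$.

We define $\tilde q=Q_l:=q-2\rho_l'$ on consecutive intervals $[X_l,X_{l+1})$, where $X_1=0$ and $X_{l+1}-X_l\ge l$. Each $\rho_l$ is zero or one of the functions in Lemma 5, with $\lambda\in E$. Hence $\tilde q$ is bounded and $\sigma(H_{Q_l})\subset E$.

Let $\lambda^{(1)},\lambda^{(2)},\dots$ list a countable dense subset of $E$, with every point repeated infinitely often. Stage $i$ of the construction begins and ends with $\rho=0$. It has two properties:

- One of its intervals carries a $1/i$-quasimode at $\lambda=\lambda^{(i)}$.
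- At each of its junctions $X_l$, the oscillation of $\rho_l-\rho_{l-1}$ on $[X_l-l,X_l+l]$ is at most $1/i$.

If $\lambda\in\sigma(H_q)$, we keep $\rho=0$ on a sufficiently long interval.

Otherwise, we switch at $X_l$ to $\rho_{\lambda,s}=\rho_\lambda\Omega/(s+\Omega)$. For large $s$, this function is small on $(-\infty,X_l+l]$. The corresponding operator has the eigenfunction $\chi=\psi/(s+\Omega)$ at $\lambda$. The proportion of $\|\chi\|^2$ lying to the left of a point $X$ is $\Omega(X)/(s+\Omega(X))$. If $s$ and then $X_{l+1}$ are large, cutting off $\chi$ gives the required quasimode.

Since $\rho_{\lambda,s}-\rho_\lambda\to0$ at $+\infty$, we may switch to $\rho_\lambda$ at $X_{l+1}$. By Lemma 5(b), finitely many further switches through functions $\rho_{\lambda+iy}$ bring us back to $\rho=0$. This completes stage $i$.

Let $H$ be the half-line operator with potential $\tilde q$. The quasimodes show that $E\subset\sigma_{\rm ess}(H)$.

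Conversely, let $\delta=\operatorname{dist}(\nu,E)>0$ and fix a length $L$. On an interval of length $L$ far to the right, $\tilde q=Q_l+g'$ for some $l$. Here $\sup|g|\to0$ as the interval moves to infinity. Let $\psi$ be supported in such an interval, and put $\varphi=(H_{Q_l}-\nu)^{-1}\psi$. Integrating by parts,
$$\|\psi\|^2=\langle(H-\nu)\psi,\varphi\rangle-\langle g'\psi,\varphi\rangle\le\delta^{-1}\|(H-\nu)\psi\|\,\|\psi\|+o(1)\|\psi\|_{H^1}\|\psi\| .$$
Since $\|\psi\|_{H^1}\le C(\|\psi\|+\|(H-\nu)\psi\|)$, we get $\|(H-\nu)\psi\|\ge\frac\delta2\|\psi\|$.

For general $\psi$ supported far to the right, use a partition $\sum\omega_j^2=1$ on the scale $L$. Then
$$\tfrac{\delta^2}4\|\psi\|^2\le\sum_j\|(H-\nu)\omega_j\psi\|^2\le2\|(H-\nu)\psi\|^2+CL^{-2}\|\psi\|_{H^1}^2 .$$
For large $L$, this excludes a Weyl sequence escaping to infinity. Hence $\nu\notin\sigma_{\rm ess}(H)$. ∎

## 6. The characterization

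We return to the half-line operator (1.1). The following necessary condition holds without (1.3).

**Lemma 6.** *If $q\in\ell^\infty(L^2)$, then the gaps of $\sigma_{\rm ess}(H)$ satisfy (1.4).*

*Proof.* The gaps that meet $(-\infty,1)$ have finite total length. Consider a gap $G\subset[1,\infty)$. Let $\lambda=k^2$ lie in its middle third, and put $\delta=\min(|G|/3,1)$.

The spectral projection for $[\lambda-3\delta/4,\lambda+3\delta/4]$ has finite rank. Therefore $\|(H-\lambda)\psi\|\ge\frac\delta2\|\psi\|$ whenever $\psi$ vanishes on a sufficiently long initial interval. The relative form bound for $q$ gives
$$\|\psi'\|\le\|(H-\lambda)\psi\|+Ck\|\psi\|,$$
where $C$ depends only on $q$.

Let $u\ne0$ be a square integrable solution at the energy $\lambda$. Apply these estimates to
$$\psi=e^\phi\omega u,\qquad\phi=\frac{\eta x}{1+\epsilon x},\qquad0<\epsilon\le\eta/2 ,$$
where the cutoff $\omega$ vanishes on the initial interval and equals $1$ near infinity. We have
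$$\|(H-\lambda)\psi\|\le C_u+2\eta\|\psi'\|+2\eta^2\|\psi\|,$$
with $C_u$ independent of $\epsilon$. Take $\eta=c\delta/k$, where $c>0$ is small and depends only on $q$. Then $\|\psi\|$ stays bounded as $\epsilon\to0$.

Consequently, $|u(X)|+|u'(X)|=O(e^{-\eta X})$. The transfer matrix over $[0,X]$ is unimodular, so its norm is at least a constant times $e^{\eta X}$.

Let $1/a_X(k)$ be the transmission coefficient of $q\mathbf 1_{[0,X]}$. For fixed $k$, the norm of the transfer matrix is comparable to $|a_X(k)|$. Hence
$$\liminf_{X\to\infty}X^{-1}\log|a_X(k)|\ge c\delta/k .$$
We have $|a_X|\ge1$, and the Faddeev–Zakharov trace formula [18, 7] gives
$$\int_0^\infty k^2\log|a_X(k)|\,dk\le C\int_0^Xq^2 .$$
Divide by $X$ and apply Fatou's lemma. Since $k\,dk=d\lambda/2$, we obtain
$$\sum_G|G|\min(|G|,1)<\infty,$$
which implies (1.4). ∎

**Theorem 4.** *Let $E\subset\mathbb R$ be closed, bounded below and unbounded above, and let it satisfy (1.3). The following are equivalent:*

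1. *$E=\sigma_{\rm ess}(H)$ for some $q\in L^\infty(\mathbb R_+)$;*
2. *$E=\sigma_{\rm ess}(H)$ for some $q\in\ell^\infty(L^2)$;*
3. *$\sum_j|G_j|^2<\infty$.*

*Proof.* Clearly 1 implies 2, and Lemma 6 shows that 2 implies 3. Assume 3. Write $G_j=(\mu_j-r_j,\mu_j+r_j)$ and put $\delta=1/(2N+2)$.

By (1.3), there are arbitrarily large $\Lambda$ with $|\mu_j-\Lambda|\ge\delta$ for all $j$. Choose such a $\Lambda>\min E+1$ so large that:

- the number $R=(\sum_{\mu_j>\Lambda}r_j^2)^{1/2}$ satisfies $R\le\delta R_0$ and $DR<\delta/2$;
- every gap with $\mu_j<\Lambda$ lies to the left of $\Lambda-\delta/2$.

Both requirements can be met because $\sum r_j^2<\infty$.

Apply Theorem 2 to the points $(\mu_j-\Lambda)/\delta\ge1$, for $\mu_j>\Lambda$, with radii $r_j/\delta$. Call the resulting potential $q_1$, and set
$$q(x)=\Lambda+\delta\,q_1(\sqrt\delta\,x).$$
The whole-line spectrum $\sigma(H_q)=\Lambda+\delta\,\sigma(H_{q_1})$ lies in $[\Lambda-DR,\infty)$ and misses every gap with $\mu_j>\Lambda$. It is therefore contained in $E$. Theorem 3 now gives 1. ∎

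**Remark 1.** Remove from $[0,\infty)$ an open interval of length $\frac12n^{-s}$ centered at each positive integer $n$, where $s>0$. The remaining set is the essential spectrum of a bounded potential exactly when $s>1/2$. Condition (1.2) would require $s>1$.

**Remark 2.** The spectrum of a periodic potential satisfies (1.3). Theorem 4 thus shows that every spectrum in the Marchenko–Ostrovskii class is also the essential spectrum of a bounded potential. It also shows, together with Lemma 6, that the sequences of gap lengths of bounded potentials are exactly the positive square summable sequences.

**Remark 3.** By Theorems 3 and 4, a closed set that is bounded below occurs as soon as it contains a set satisfying (1.3) and (1.4). Such a set may have infinitely many gaps in a unit interval.

**Remark 4.** We have not characterized the spectra of bounded potentials without any hypothesis on the density of gaps. Some further condition is needed there. For example, $\{\log n:n\ge1\}$ has square summable gaps, but it is polar and so is excluded by [9]. Our proof uses (1.3) in an essential way: the amplitude in Corollary 1 grows with $N$, while the influence of later bands must stay below the size of each gap.

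## References

1. A. A. Andrianov, M. V. Ioffe, F. Cannata and J.-P. Dedonder, *Second order derivative supersymmetry, q deformations and the scattering problem*, Int. J. Mod. Phys. A 10 (1995), 2683–2702.
2. S. Avdonin, V. Mikhaylov and A. Rybkin, *The boundary control approach to the Titchmarsh–Weyl m-function. I. The response operator and the A-amplitude*, Comm. Math. Phys. 275 (2007), 791–803.
3. A. Avila, J. Bochi and D. Damanik, *Cantor spectrum for Schrödinger operators with potentials arising from generalized skew-shifts*, Duke Math. J. 146 (2009), 253–280.
4. J.-M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973), 251–270.
5. W. Craig, *The trace formula for Schrödinger operators on the line*, Comm. Math. Phys. 126 (1989), 379–407.
6. D. Damanik, J. Fillman and M. Lukić, *Limit-periodic continuum Schrödinger operators with zero measure Cantor spectrum*, J. Spectr. Theory 7 (2017), 1101–1118.
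7. P. Deift and R. Killip, *On the absolutely continuous spectrum of one-dimensional Schrödinger operators with square summable potentials*, Comm. Math. Phys. 203 (1999), 341–347.
8. K. de Leeuw, Y. Katznelson and J.-P. Kahane, *Sur les coefficients de Fourier des fonctions continues*, C. R. Acad. Sci. Paris 285 (1977), A1001–A1003.
9. B. Eichinger and M. Lukić, *Stahl–Totik regularity for continuum Schrödinger operators*, arXiv:2001.00875.
10. J. J. F. Fournier, *An interpolation problem for coefficients of $H^\infty$ functions*, Proc. Amer. Math. Soc. 42 (1974), 402–408.
11. J. Garnett and E. Trubowitz, *Gaps and bands of one dimensional periodic Schrödinger operators*, Comment. Math. Helv. 59 (1984), 258–312.
12. F. Gesztesy and G. Teschl, *On the double commutation method*, Proc. Amer. Math. Soc. 124 (1996), 1831–1840.
13. R. Johnson, *Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients*, J. Differential Equations 61 (1986), 54–78.
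14. B. M. Levitan, *Inverse Sturm–Liouville Problems*, VNU Science Press, Utrecht, 1987.
15. V. A. Marchenko and I. V. Ostrovskii, *A characterization of the spectrum of Hill's operator*, Math. USSR Sb. 26 (1975), 493–554.
16. F. L. Nazarov, *The Bang solution of the coefficient problem*, St. Petersburg Math. J. 9 (1998), 407–419.
17. M. Sodin and P. Yuditskii, *Almost periodic Sturm–Liouville operators with Cantor homogeneous spectrum*, Comment. Math. Helv. 70 (1995), 639–658.
18. V. E. Zakharov and L. D. Faddeev, *Korteweg–de Vries equation: a completely integrable Hamiltonian system*, Funct. Anal. Appl. 5 (1971), 280–287.
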